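\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Existence and uniqueness for multidimensional thermoelastic contact\\ with Barber's heat exchange conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
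We study two linearly thermoelastic bodies in frictionless unilateral contact, which exchange heat at a rate determined by the gap and by the pointwise contact pressure. For the ideal conditions proposed by Barber in 1978 (perfect contact, imperfect contact and separation) we prove the existence of steady states and, when the heat of deformation is neglected, of quasistatic evolutions. This holds in every dimension, for anisotropic and inhomogeneous materials, and for either direction of heat flow. For finite conductances we prove global existence for the fully coupled quasistatic system. In two and three dimensions its solution is unique and depends continuously on the data, provided the conductance is bounded and Lipschitz, and its dependence on the pressure is smooth and stays away from the edge of the interface. There is no smallness or non-degeneracy assumption, and neither the pressure nor the non-penetration constraint is regularised.
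\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with two thermoelastic bodies whose exchange of heat is governed by their mechanical contact. The temperature deforms the bodies, the deformation decides where and how firmly they touch, and this in turn sets the transmission condition for the temperature. We treat the stationary and the quasistatic problems for the full system of linear elasticity.

The obvious idealisation is that the temperature is continuous where the bodies touch and that no heat passes elsewhere. Barber discovered that the resulting problem may have no solution, even for a cooled sphere pressed into a half-space \cite{B73,B78}. As a remedy he proposed in \cite{B78} a third state, \emph{imperfect contact}, in which gap and pressure both vanish and the thermal resistance may take any value. To our knowledge, it has not been established for general bodies that this remedy restores existence. A second remedy is a finite conductance that depends on the gap and the pressure. Steady states need not be unique in that model \cite{BDC}, so one would like to know that the initial state at least determines the evolution. We address both questions.

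Let $\Omega_1,\Omega_2\subset\R^n$, $n\geq2$, be disjoint bounded Lipschitz domains and $\Omega:=\Omega_1\cup\Omega_2$. Contact may occur on a non-empty set $\Gamma\subset\partial\Omega_1\cap\partial\Omega_2$, relatively open in both boundaries. The outer normal $\nu$ of $\Omega_1$ on $\Gamma$ and the initial gap $g$ are assumed to be restrictions of Lipschitz functions on $\R^n$. For a function $v$ on $\Omega$ we write $v_i:=v|_{\Omega_i}$, and $[v]:=v_1-v_2$ on $\Gamma$. The unknowns are the temperature $\theta$, the displacement $u$, the gap $w$, the pressure $p$ and the heat flux $q$ from $\Omega_1$ to $\Omega_2$. In the stationary case they satisfy
\begin{subequations}\label{eq:stat}
\begin{align}
-\nabla\cdot\sigma&=f,\qquad \sigma=\mathbb{C}\varepsilon(u)-\theta M&&\text{in }\Omega,\label{eq:m1}\\
\sigma_1\nu=\sigma_2\nu&=-p\nu,\qquad w=g-[u]\cdot\nu&&\text{on }\Gamma,\\
w\geq0,\quad p&\geq0,\quad pw=0&&\text{on }\Gamma,\label{eq:m3}\\
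-\nabla\cdot(\kappa\nabla\theta)&=h&&\text{in }\Omega,\label{eq:h1}\\
-\kappa_1\nabla\theta_1\cdot\nu=-\kappa_2\nabla\theta_2\cdot\nu&=q&&\text{on }\Gamma,
\end{align}
\end{subequations}
where $\varepsilon(u)$ is the symmetric gradient. We impose $u_i=0$ and $\theta_i=0$ on a non-empty relatively open set $\Gamma_i\subset\partial\Omega_i$ at positive distance from $\Gamma$. The remaining boundary is traction free and insulated.\footnote{In the existence theorems $f$ and $h$ are functionals, so non-zero boundary data away from $\Gamma$ can be absorbed into them.} The system is closed either by a \emph{finite law}
\begin{equation}\label{eq:finite}
q=K(x,p-w)[\theta]\qquad\text{on }\Gamma,
\end{equation}
or by \emph{Barber's ideal law} \cite{B78,CD}
\begin{equation}\label{eq:ideal}
wq=0,\qquad p[\theta]=0,\qquad q[\theta]\geq0\qquad\text{on }\Gamma.
\end{equation}
In words, \eqref{eq:ideal} says that an open gap insulates, that a positive pressure gives perfect thermal contact, and that heat never crosses from the colder side to the hotter one. The quasistatic problem is obtained by replacing \eqref{eq:h1} with
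\begin{equation}\label{eq:evol}
\partial_te-\nabla\cdot(\kappa\nabla\theta)=h,\qquad e=\rho\theta+\gamma M:\varepsilon(u)\quad\text{in }Q:=(0,T)\times\Omega,\qquad\theta(0)=\theta_0,
\end{equation}
and imposing the other relations at each time. The constant $\gamma\geq0$ measures the heat of deformation. The value $\gamma=0$ gives the classical theory of thermal stresses, and $\gamma>0$ gives fully coupled thermoelasticity.

Throughout, $\mathbb{C}$, $M$, $\kappa$ and $\rho$ are bounded and measurable. The tensor $\mathbb{C}$ is symmetric and uniformly positive definite on symmetric matrices, $M$ is symmetric, $\kappa$ is symmetric and uniformly positive definite, and $\rho\geq\rho_0>0$.

We prove that the ideal law admits stationary solutions (Theorem \ref{thm:statIdeal}) and, for $\gamma=0$, quasistatic ones (Theorem \ref{thm:evolIdeal}), and we justify it as a limit of finite laws. For finite laws and every $\gamma\geq0$ we prove global existence (Theorem \ref{thm:evolFinite}) and, for regular laws and $n\leq3$, uniqueness (Theorem \ref{thm:unique}). There are three main obstacles.
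\begin{enumerate}[(i)]
\item In \eqref{eq:ideal} the conductance is $0$ or $\infty$ on unknown sets, and $p$ and $q$ are only distributions. We use the fact that each of the first two products pairs a mechanical quantity, which converges strongly, with a thermal one, which converges weakly. The third product is semicontinuous in the right direction.
\item In the evolution, the flux is not known to be a function of time. We show that the heat equation inside the bodies yields half a time derivative of $\theta$, whatever happens on $\Gamma$. The gap inherits this regularity, while a quarter of a derivative suffices to pair it with $q$.
\item The natural Lipschitz estimate for the pressure holds in $H^{-1/2}$, a norm that does not control nonlinear functions of $p$, and there is no maximum principle. We compare solutions in a dual norm that moves with the conductance of one of them. In three dimensions this argument is critical, so we first prove that every weak solution is a strong one.
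\end{enumerate}

\paragraph{Related work.} Our starting point is the work of Alphonse, Rautenberg and Rodrigues \cite{ARR}, who observe that the interaction of elasticity, heat transfer and contact is unresolved in general. They analyse a scalar membrane--mould model whose conductance is a multiple of the characteristic function of the contact set. For the evolution they obtain existence with constant stiffness, ordered temperatures and a strong non-degeneracy condition on the load, and uniqueness under a condition of the same kind. A two-membrane model is studied in \cite{FR}. We work with solid bodies instead of membranes, and borrow from \cite{ARR} the regularisation by a function of the gap and the discretisation in time.

For finite pressure-dependent resistances, steady states were obtained by Duvaut \cite{Duvaut} and, with frictional heating, by Andersson, Klarbring, Barber and Ciavarella \cite{AKBC}; uniqueness there requires a small Lipschitz constant. Theorem \ref{thm:statFinite}(i) should be seen as a variant of these results. The quasistatic problem with Barber's heat exchange condition was solved in one dimension in \cite{ASSW}. In several dimensions, \cite{SS,AP} give existence and uniqueness for thermal boundary conditions that do not depend on the contact. Existence with a contact-dependent coefficient is due to Xu \cite{Xu}, as far as we know for a regularised law, and to Bie\'n \cite{Bien}, for a coefficient that depends only on the normal displacement. In a related model, \cite[Remark 6.2]{RR} regards a dependence on the pressure as out of reach for the unpenalised multidimensional Signorini problem. We know of no earlier uniqueness theorem for \eqref{eq:finite}, \eqref{eq:evol} with the pointwise pressure and $n\geq2$.

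Several of our tools are adaptations of known ones: local $H^2$ regularity for Signorini's problem \cite{Kind}, compactness through monotonicity \cite{AL}, the half time derivative of caloric functions \cite{Costabel}, Kaplan's use of the Fourier transform in time \cite{Kaplan}, the $H^{-1}$ method and its version with time-dependent norms \cite{Brezis,Dam}, and Stampacchia's truncation method \cite{Stamp}.

\paragraph{Organisation of the paper.} The stationary problem occupies \S\ref{sec:stat} and the quasistatic problem \S\ref{sec:evol}. Each opens with the notions of solution and the main results. The mechanical estimates of \S\ref{sec:aux} and \S\ref{sec:locreg} serve both parts. Existence for the evolution is proved in \S\ref{sec:disc}--\S\ref{sec:ident}, and uniqueness in \S\ref{sec:time}--\S\ref{sec:uniq}. In \S\ref{sec:remarks} we show that uniqueness fails for the ideal law and list what remains open. Three linear estimates are collected in Appendix \ref{sec:app}.

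\section{The elliptic (stationary) problem}\label{sec:stat}
Let $H:=L^2(\Omega)$, with inner product $(\cdot,\cdot)$, let $V:=\{\eta\in H^1(\Omega):\eta_i=0\text{ on }\Gamma_i,\ i=1,2\}$ and let $\bV:=V^n$. Elements of $V$ may jump across $\Gamma$. By the inequalities of Poincar\'e and Korn, the symmetric forms
\[a(\theta,\eta):=\int_\Omega\kappa\nabla\theta\cdot\nabla\eta,\qquad b(u,v):=\int_\Omega\mathbb{C}\varepsilon(u):\varepsilon(v)\]
are coercive on $V$ and $\bV$. We shall often use the trace inequality
\begin{equation}\label{eq:trace}
\norm{[\eta]}{L^2(\Gamma)}^2\leq C\norm{\eta}{H}\norm{\eta}{V}.
\end{equation}
Fix $\zeta_*\in C_c^\infty(\R^n)$ equal to $1$ near $\overline\Gamma$ and to $0$ on $\Gamma_1\cup\Gamma_2$. Loads are taken in the Hilbert space
\[\bF:=\{f\in\bV^*:\zeta_*f\in L^2(\Omega)^n\}.\]

Let $X:=\{[\eta]:\eta\in V\}$ with the quotient norm. Take an extension operator $\mathcal{E}$ for $\Omega_2$ that is bounded in $L^2$ and in $H^1$, and set $J\eta:=\zeta_*(\eta_1-\mathcal{E}\eta_2)$ in $\Omega_1$ and $J\eta:=0$ in $\Omega_2$. Then $J$ is bounded on $H$ and on $V$, and $[J\eta]=[\eta]$. So $X$ is the space of traces on $\Gamma$ of $H^1(\Omega_1)$, and it inherits the following properties. It embeds compactly in $L^2(\Gamma)$. Lipschitz functions belong to $X$ and are multipliers on it. The map $\phi\mapsto|\phi|$ preserves both strong and weak convergence of sequences. Finally,
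\begin{equation}\label{eq:algebra}
\norm{\phi\phi'}{X}\leq C\big(\norm{\phi}{\infty}\norm{\phi'}{X}+\norm{\phi'}{\infty}\norm{\phi}{X}\big),\qquad
\norm{G(\cdot,\phi,\phi')}{X}\leq C_G\big(1+\norm{\phi}{X}+\norm{\phi'}{X}\big)
\end{equation}
for every Lipschitz function $G$.

The weak form of \eqref{eq:m1}--\eqref{eq:m3} is to find $u\in\bV$ and $p\in X^*$ with
\begin{equation}\label{eq:sig}
\begin{gathered}
b(u,v)+\dual{p}{[v]\cdot\nu}=\dual{f}{v}+(\theta,M:\varepsilon(v))\quad\forall v\in\bV,\\
w:=g-[u]\cdot\nu\geq0,\qquad p\geq0,\qquad\dual{p}{w}=0.
\end{gathered}
\end{equation}
This determines $(u,w,p)$ from $(\theta,f)$, see Lemma \ref{lem:sig}. We therefore treat $\theta$ as the only unknown, and $u,w,p$ always carry the same decorations as the temperature they come from. The heat equation reads
\begin{equation}\label{eq:heat}
a(\theta,\eta)+\dual{q}{[\eta]}=\dual{h}{\eta}.
\end{equation}
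We call $\theta\in V$ a \textbf{Barber solution} if \eqref{eq:heat} holds for some $q\in X^*$ and all $\eta\in V$, and
\begin{align}
\dual{q}{\phi}&=0\quad\text{for all $\phi\in X$ with $|\phi|\leq w$},\tag{B1}\label{B1}\\
\dual{p}{|[\theta]|}&=0,\tag{B2}\label{B2}\\
\dual{q}{\varphi[\theta]}&\geq0\quad\text{for all $0\leq\varphi\in C_c^\infty(\R^n)$}.\tag{B3}\label{B3}
\end{align}
These conditions imply the three relations \eqref{eq:ideal} in the sense of distributions. If $p$ and $q$ are square integrable, they are equivalent to \eqref{eq:ideal} holding almost everywhere.

In \eqref{eq:finite} we allow $K$ to have jumps, which are filled in. Thus a \textbf{finite law} is a pair of Borel functions $K_\pm\colon\Gamma\times\R\to[0,\infty)$ such that
\[K_-(x,s)\leq K_+(x,s)\leq C(1+s^+),\qquad\text{$K_-$ is lower and $K_+$ is upper semicontinuous in $s$}.\]
Examples are the power laws $K_\pm=k_0+k_1(s^+)^r$ with $0<r\leq1$, and $K_-=k_1\chi_{\{s>0\}}$, $K_+=k_1\chi_{\{s\geq0\}}$, which is the analogue of the law in \cite{ARR}. The pressure will turn out to be a function under the regularity assumption
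\begin{equation}\tag{R}\label{R}
\Gamma\text{ is of class }C^3,\quad\mathcal{H}^{n-2}(\overline\Gamma\setminus\Gamma)<\infty,\quad g\in C^2(\R^n),\quad\text{$\mathbb{C}$ and $M$ are Lipschitz in each $\Omega_i$},
\end{equation}
and we then put $s:=p-w$. A \emph{gap law} is a finite law with $K_\pm(x,s)=K_\pm(x,0)$ for $s\geq0$. Such a law makes sense without \eqref{R}, in which case we put $s:=-w$. A \textbf{weak solution} for a finite law is a function $\theta\in V$ that satisfies \eqref{eq:heat} for all $\eta\in V\cap L^\infty(\Omega)$, with an integrable flux of the form
\begin{equation}\label{eq:law}
q=k[\theta],\qquad K_-(x,s)\leq k\leq K_+(x,s)\quad\text{a.e.}
\end{equation}
If $q$ is square integrable, in particular for bounded laws, all $\eta\in V$ are admissible by density.

\subsection{Main results}
Let $f\in\bF$ and $h\in V^*$ be arbitrary.

\begin{theorem}[\textsc{Existence under the ideal law}]\label{thm:statIdeal}
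The stationary problem has a Barber solution. This remains true if $\mathbb{C}=\mathbb{C}(x,\theta)$ depends continuously on the temperature, with uniform upper and lower bounds.
\end{theorem}

Barber arrived at \eqref{eq:ideal} as a formal limit of finite laws. We say that a sequence of laws $K^j_\pm$, each of them bounded, \emph{tends to the ideal law} if
\begin{equation}\label{eq:tends}
\inf_{x\in\Gamma,\,s\geq r}K^j_-(x,s)\to\infty\quad\text{and}\quad\sup_{x\in\Gamma,\,s\leq-r}K^j_+(x,s)\to0\qquad\text{for every }r>0.
\end{equation}

\begin{theorem}[\textsc{Finite laws and their limit}]\label{thm:statFinite}
Assume \eqref{R}.
\begin{enumerate}[(i)]
\item Every finite law admits a weak solution.
\item Weak solutions $\theta^j$ for laws satisfying \eqref{eq:tends} are bounded in $V$, and each of their weak limit points is a Barber solution.
\end{enumerate}
\end{theorem}

\subsection{Study of the mechanical problem}\label{sec:aux}
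\begin{lem}\label{lem:sig}
For $\theta\in H$ and $f\in\bV^*$, problem \eqref{eq:sig} has exactly one solution. For two sets of data,
\begin{gather}
b(u-\hat u,u-\hat u)\leq(\theta-\hat\theta,M:\varepsilon(u-\hat u))+\dual{f-\hat f}{u-\hat u},\label{eq:mono}\\
\norm{u-\hat u}{\bV}+\norm{w-\hat w}{X}+\norm{p-\hat p}{X^*}\leq C\big(\norm{\theta-\hat\theta}{H}+\norm{f-\hat f}{\bV^*}\big).\label{eq:lip}
\end{gather}
\end{lem}
\begin{proof}
The map $v\mapsto[v]\cdot\nu$ takes $\bV$ onto $X$, since it sends $\eta\nu$ to $[\eta]$. Hence the closed convex set $\mathbb{K}:=\{v\in\bV:[v]\cdot\nu\leq g\}$ is not empty. By the Lions--Stampacchia theorem there is a unique $u\in\mathbb{K}$ with
\begin{equation}\label{eq:VI}
b(u,v-u)\geq\dual{f}{v-u}+(\theta,M:\varepsilon(v-u))\qquad\forall v\in\mathbb{K}.
\end{equation}
The residual of \eqref{eq:VI} vanishes on the kernel of $v\mapsto[v]\cdot\nu$, so it defines $p\in X^*$. Taking $v=u-\eta\nu$ with $[\eta]\geq0$ gives $p\geq0$, and taking $[\eta]=-w$ gives $\dual pw=0$. Conversely, \eqref{eq:sig} implies \eqref{eq:VI}. Adding the inequalities for $u$ and $\hat u$ yields \eqref{eq:mono}, and \eqref{eq:lip} follows from coercivity and \eqref{eq:sig}.
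\end{proof}

\subsection{Local regularity}\label{sec:locreg}
An \emph{interior cut-off} is a function $\zeta\in C_c^\infty(\R^n;[0,1])$ whose support meets $\partial\Omega$ only in $\Gamma$. For every compact subset of $\Gamma$ there is one that equals $1$ on it. For two sets of data in $V\times\bF$ we abbreviate
\begin{equation}\label{eq:dL}
\delta:=\norm{\theta-\hat\theta}{H}+\norm{f-\hat f}{\bF},\qquad\Lambda:=1+\norm{\theta}{V}+\norm{\hat\theta}{V}+\norm{f}{\bF}+\norm{\hat f}{\bF}.
\end{equation}

\begin{prop}[\textsc{The pressure is a function}]\label{prop:p}
Assume \eqref{R} and let $(\theta,f)\in V\times\bF$. There is a non-negative function in $L^1(\Gamma)$, again denoted by $p$, such that $\dual p\phi=\int_\Gamma p\phi$ whenever $\phi\in X$ is bounded or compactly supported in $\Gamma$. It satisfies $pw=0$ a.e. For every interior cut-off $\zeta$ and every $\epsilon>0$,
\begin{align}
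\norm{\zeta p}{X}&\leq C_\zeta\big(1+\norm{\theta}{V}+\norm{f}{\bF}\big),\label{eq:pX}\\
\norm{\zeta(p-\hat p)}{L^2(\Gamma)}^2&\leq C_\zeta\,\delta\Lambda,\label{eq:pL2}\\
\norm{s-\hat s}{L^1(\Gamma)}&\leq C_\epsilon\delta+\epsilon\Lambda.\label{eq:sL1}
\end{align}
\end{prop}
Without \eqref{R}, that is for $s=-w$, estimate \eqref{eq:sL1} is immediate from \eqref{eq:lip}.
\begin{proof}
\emph{Step 1: second derivatives near $\Gamma$.} Let $B$ be a small ball centred on $\Gamma$, with $B\cap\partial\Omega\subset\Gamma$ and $\zeta_*=1$ in $B$. Choose $C^3$ coordinates $y$ in $B$ that flatten $\Gamma$, and a $C^2$ field $R$ of orthogonal matrices whose last column is $\nu$ on $\Gamma$. The values of $\nu$ off $\Gamma$ play no role, so we may assume that $\nu$ is $C^2$ in $B$. Put $u_g:=\zeta_*g\nu\chi_{\Omega_1}$ and $U:=u-u_g$. Then $U$ solves the variational inequality on the cone $\mathbb{K}_0:=\{v\in\bV:[v]\cdot\nu\leq0\}$ with form $b$ and load
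\[L(v):=\dual fv+\int_\Omega F:\nabla v,\qquad F:=\theta M-\mathbb{C}\varepsilon(u_g)\in H^1(\Omega\cap B).\]
Let $\Psi_r$ be the flow of $\xi\,\partial_{y_l}$, where $l<n$ and $\xi\in C_c^\infty(B)$. It is $C^2$ and preserves $\Gamma$, $\Omega_1$ and $\Omega_2$. Define
\[T_rv(x):=R(x)R(\Psi_rx)^{\mathsf T}v(\Psi_rx)\quad\text{in }B,\qquad T_rv:=v\quad\text{outside }B.\]
The $T_r$ form a group of isomorphisms of $\bV$. They preserve $\mathbb{K}_0$, because $[T_rv]\cdot\nu=([v]\cdot\nu)\circ\Psi_r$. Hence $T_rU$ solves the inequality on $\mathbb{K}_0$ with form $b_r:=b(T_{-r}\,\cdot,T_{-r}\,\cdot)$ and load $L_r:=L\circ T_{-r}$.

We have $\norm{T_{-r}v-v}{L^2}\leq C|r|\norm{v}{\bV}$, which handles the term containing $f$. In the integrals containing $\mathbb{C}$ or $F$ we change variables by $\Psi_r$, and use that $\mathbb{C}$ is Lipschitz and $F\in H^1(\Omega\cap B)$. With $N:=1+\norm{\theta}{V}+\norm{f}{\bF}$ this gives
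\[\norm{b_r-b}{}\leq C|r|,\qquad\norm{L_r-L}{\bV^*}\leq C|r|N\qquad(|r|\leq1).\]
Adding the inequalities for $U$ and $T_rU$ yields $\norm{T_rU-U}{\bV}\leq C|r|N$. So in a smaller ball the tangential derivatives of $\nabla u$ are bounded in $L^2$ by $CN$, on each side of $\Gamma$. The equation $-\nabla\cdot(\mathbb{C}\varepsilon(u))=f-\nabla\cdot(\theta M)$ then bounds $\partial_{y_n}^2u$, whose coefficient matrix is Lipschitz and positive definite. Thus $u_i\in H^2$ near the centre of $B$.

Green's formula now identifies $p$ locally with the trace of $-\sigma_1\nu\cdot\nu$, and a partition of unity gives \eqref{eq:pX}. Moreover $0\leq\int_\Gamma\zeta pw\leq\dual pw=0$. The left-hand side of \eqref{eq:pL2} equals $\dual{p-\hat p}{\zeta^2(p-\hat p)}$, so \eqref{eq:pL2} follows from \eqref{eq:lip} and \eqref{eq:pX}.

\emph{Step 2: the edge.} The compact set $\overline\Gamma\setminus\Gamma$ has finite $\mathcal{H}^{n-2}$ measure and hence zero $H^1$ capacity (see \cite[\S4.7]{EG}; for $n=2$ the set is finite). So there are smooth $\xi_l$ with values in $[0,1]$, equal to $1$ near this set, such that $\xi_l\to0$ in $H^1(\R^n)$. On $\Gamma$, the function $1-\xi_l$ agrees with an interior cut-off $\zeta_l$. For bounded $\phi\in X$ we have $\xi_l\phi\to0$ in $X$. Fatou's lemma applied to $\int_\Gamma p\zeta_l=\dual{p}{\zeta_l}$ gives $p\in L^1(\Gamma)$, and then $\dual p\phi=\lim_l\int_\Gamma p\zeta_l\phi=\int_\Gamma p\phi$. Finally,
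\[\norm{p-\hat p}{L^1(\Gamma)}\leq\norm{\zeta_l(p-\hat p)}{L^1(\Gamma)}+\dual{p+\hat p}{\xi_l}\leq C_l(\delta\Lambda)^{1/2}+C\Lambda\norm{\xi_l}{X}.\]
Taking $l$ large and using Young's inequality and \eqref{eq:lip}, we obtain \eqref{eq:sL1}.
\end{proof}

\subsection{Regularisation of the problem}
The next lemma says that \eqref{eq:law} is stable under limits. In it, $S$ is either $\Gamma$ or $\Sigma:=(0,T)\times\Gamma$.

\begin{lem}\label{lem:closedLaw}
Let $K_\pm$ be a finite law. Suppose that $s^j\to s$ in $L^1(S)$, $v^j\to v$ in $L^2(S)$, $m_j\to\infty$, and
\[\min(K_-(x,s^j),m_j)\leq k^j\leq K_+(x,s^j),\qquad\int_Sk^j|v^j|^2\leq C_0.\]
Then, for a subsequence, $k^j\wto k$ and $k^jv^j\wto kv$ in $L^1(S)$, where $K_-(x,s)\leq k\leq K_+(x,s)$ and $\int_Skv^2\leq C_0$.
\end{lem}
\begin{proof}
For a subsequence, $s^j$ and $v^j$ converge a.e.\ and the $s^j$ have an integrable majorant. Then so do the $k^j$, and we may assume $k^j\wto k$ in $L^1(S)$. The bounds on $k$ follow from semicontinuity and Fatou's lemma, applied in both directions on an arbitrary measurable set.

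Let a subscript $L$ denote truncation at $\pm L$. By dominated convergence, $k^jv^j_L\wto kv_L$ and $k^j|v_L^j|^2\wto kv_L^2$ in $L^1(S)$. Hence $\int_Skv^2\leq C_0$. Since $\int_Sk^j|v^j-v^j_L|\leq C_0/L$, and likewise for the limit, we get $k^jv^j\wto kv$.
\end{proof}

\begin{prop}[\textsc{Existence for bounded laws}]\label{prop:bounded}
Let $K_\pm$ be a bounded finite law, and suppose that it is a gap law or that \eqref{R} holds. Then a weak solution exists. Every weak solution satisfies
\begin{equation}\label{eq:statBound}
\norm{\theta}{V}^2+\int_\Gamma k[\theta]^2\leq C\norm{h}{V^*}^2,
\end{equation}
with $C$ independent of the law.
\end{prop}
\begin{proof}
Let $K_+\leq m$. The set $\mathbb{D}:=\{k\in L^2(\Gamma):0\leq k\leq m\}$ is convex, and it is compact and metrisable in the weak topology. For $k\in\mathbb{D}$, the Lax--Milgram lemma gives a unique solution $\theta(k)$ of \eqref{eq:heat} with $q=k[\theta]$, and testing with $\theta(k)$ gives \eqref{eq:statBound}. Let $s(k)$ be the associated function $s$, and let
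\[\mathcal{S}(k):=\{k'\in\mathbb{D}:K_-(x,s(k))\leq k'\leq K_+(x,s(k))\}.\]
This set is non-empty and convex. If $k^j\wto k$, then $\theta(k^j)\wto\theta(k)$ in $V$ by compactness of the trace, and so $s(k^j)\to s(k)$ in $L^1(\Gamma)$ by \eqref{eq:sL1}. Lemma \ref{lem:closedLaw}, with $v^j=0$, shows that $\mathcal{S}$ has a closed graph. The Kakutani--Fan--Glicksberg theorem \cite{Glick} provides $k\in\mathcal{S}(k)$.
\end{proof}

\subsection{Passage to the limit}\label{sec:statLimit}
For $\epsilon,\alpha\geq0$ let $\cB(\epsilon,\alpha)$ be the set of $\theta\in V$ that satisfy \eqref{eq:heat} with a flux $q\in X^*$ obeying \eqref{B3} and
\[|\dual q\phi|\leq\alpha\norm{\phi}{X}\qquad\text{for all $\phi\in X$ with }|\phi|\leq(w-\epsilon)^+.\]
Put $I(\theta):=\dual{p}{|[\theta]|}$. The Barber solutions are the elements of $\cB(0,0)$ with $I(\theta)=0$.

\begin{prop}[\textsc{Stability of Barber's conditions}]\label{prop:closed}
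Let $\theta^j\in\cB(\epsilon_j,\alpha_j)$ with $\epsilon_j\to\epsilon$, $\alpha_j\to0$ and $\theta^j\wto\theta$ in $V$. Then $\theta\in\cB(\epsilon,0)$ and $I(\theta^j)\to I(\theta)$.
\end{prop}
\begin{proof}
By \eqref{eq:heat}, the fluxes $q^j$ converge weakly in $X^*$ to a flux $q$ for $\theta$. Since $\theta^j\to\theta$ in $H$, Lemma \ref{lem:sig} gives $w^j\to w$ in $X$ and $p^j\to p$ in $X^*$. As $|[\theta^j]|\wto|[\theta]|$ in $X$, it follows that $I(\theta^j)\to I(\theta)$.

Let $|\phi|\leq(w-\epsilon)^+$, and let $\phi^j$ be $\phi$ truncated at $\pm(w^j-\epsilon_j)^+$. Then $\phi^j\to\phi$ in $X$ and $|\dual{q^j}{\phi^j}|\leq\alpha_j\norm{\phi^j}{X}$. Hence $\dual q\phi=0$. Lastly, for $\varphi\geq0$,
\begin{equation}\label{eq:usc}
\dual{q}{\varphi[\theta]}=\dual{h}{\varphi\theta}-\int_\Omega\theta\,\kappa\nabla\theta\cdot\nabla\varphi-\int_\Omega\varphi\,\kappa\nabla\theta\cdot\nabla\theta.
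\end{equation}
The right-hand side is weakly sequentially upper semicontinuous on $V$, so \eqref{B3} is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:statIdeal}]
Fix $\epsilon>0$. For $m\in\mathbb{N}$, Proposition \ref{prop:bounded} gives a solution $\theta^{\epsilon,m}$ for the gap law
\begin{equation}\label{eq:gapLaw}
k=m(\epsilon-w)^+.
\end{equation}
It belongs to $\cB(\epsilon,0)$. By \eqref{eq:statBound} and Proposition \ref{prop:closed}, a subsequence converges weakly as $m\to\infty$ to some $\theta^\epsilon\in\cB(\epsilon,0)$. Also $\int_\Gamma(\epsilon-w^{\epsilon,m})^+[\theta^{\epsilon,m}]^2\leq C/m$, and therefore $[\theta^\epsilon]=0$ a.e.\ on $\{w^\epsilon<\epsilon\}$. Consequently
\[0\leq\min(|[\theta^\epsilon]|,L)\leq\frac L\epsilon\,w^\epsilon\qquad\text{for every }L>0.\]
Since $p^\epsilon\geq0$ and $\dual{p^\epsilon}{w^\epsilon}=0$, the functional $p^\epsilon$ vanishes on these truncations. Letting $L\to\infty$ gives $I(\theta^\epsilon)=0$. The $\theta^\epsilon$ are bounded in $V$, so a second use of Proposition \ref{prop:closed}, with $\epsilon\to0$, produces a Barber solution.

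This argument, including Proposition \ref{prop:bounded} for gap laws, used only \eqref{eq:sig} and the continuity of $\theta\mapsto(w,p)$ from $H$ to $X\times X^*$. That continuity persists for $\mathbb{C}=\mathbb{C}(x,\theta)$. Indeed, let $\theta^j\to\theta$ in $H$. Then $(u,p)$ solves \eqref{eq:sig} with the tensor $\mathbb{C}(\cdot,\theta^j)$ and the load
\[v\mapsto\dual fv+\int_\Omega\big(\mathbb{C}(\cdot,\theta^j)-\mathbb{C}(\cdot,\theta)\big)\varepsilon(u):\varepsilon(v).\]
This load tends to $f$ in $\bV^*$ by dominated convergence, and \eqref{eq:lip} applies with a uniform constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:statFinite}]
(i) Solve the problem for the laws $\min(K_\pm,m)$, and let $m\to\infty$ using \eqref{eq:statBound}, \eqref{eq:sL1} and Lemma \ref{lem:closedLaw}.

(ii) The bound is \eqref{eq:statBound}. Let $\theta^j\wto\theta$. By \eqref{eq:tends} we can choose $\epsilon_j\to0$ so slowly that $\sup_{s\leq-\epsilon_j}K_+^j\to0$. On $\{w^j>\epsilon_j\}$ we have $s^j=-w^j$, so $\theta^j\in\cB(\epsilon_j,\alpha_j)$ with $\alpha_j\to0$. Hence $\theta\in\cB(0,0)$. For a subsequence, $s^j\to s$ and $[\theta^j]\to[\theta]$ a.e. Then $k^j\to\infty$ a.e.\ on $\{p>0\}$, and \eqref{eq:statBound} with Fatou's lemma forces $[\theta]=0$ a.e.\ there. By Proposition \ref{prop:p} and truncation, $I(\theta)=0$.
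\end{proof}

\section{The quasistatic (evolutionary) problem}\label{sec:evol}
From now on $\mathbb{C}$ does not depend on $\theta$, the final time $T>0$ is arbitrary, and
\[f\in H^1(0,T;\bF),\qquad h\in L^2(0,T;V^*),\qquad\theta_0\in H.\]
Let $E(\theta,f):=\rho\theta+\gamma M:\varepsilon(u)$, with $u$ given by \eqref{eq:sig}, and write $e(t):=E(\theta(t),f(t))$ and $e_0:=E(\theta_0,f(0))$. By \eqref{eq:mono} and \eqref{eq:lip}, any two values $e=E(\theta,f)$ and $\hat e=E(\hat\theta,\hat f)$ satisfy
\begin{equation}\label{eq:E}
\norm{e-\hat e}{H}\leq C\delta,\qquad(e-\hat e,\theta-\hat\theta)\geq\rho_0\norm{\theta-\hat\theta}{H}^2-C\norm{f-\hat f}{\bF}^2,
\end{equation}
with $\delta$ as in \eqref{eq:dL}. This holds however large $\gamma$ is.

A \textbf{weak solution} for a finite law is a function $\theta\in L^\infty(0,T;H)\cap L^2(0,T;V)$ for which there is a flux $q\in L^1(\Sigma)$ of the form \eqref{eq:law} with
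\begin{equation}\label{eq:weak}
(e(t),\eta)+\int_0^t\Big(a(\theta,\eta)+\int_\Gamma q[\eta]\Big)=(e_0,\eta)+\int_0^t\dual h\eta
\end{equation}
for all $\eta\in V\cap L^\infty(\Omega)$ and a.e.\ $t$. If $q\in L^2(\Sigma)$, this extends to all $\eta\in V$, and $e\in H^1(0,T;V^*)$.

For the ideal law we take $\gamma=0$. Let $\cV:=L^2(\R;V)\cap H^{1/2}(\R;H)$, and let $\cV_c$ consist of its elements with compact support in $(0,T)$. Call $\theta\in L^\infty(0,T;H)\cap L^2(0,T;V)$ \emph{admissible} if \eqref{eq:weak} holds for all $\eta\in V$ with $[\eta]=0$, a condition in which $q$ does not appear. It expresses the heat equation in each body, the initial and outer boundary conditions, and the equality of the two fluxes on $\Gamma$. We show in Lemma \ref{lem:half} that then $\psi\theta\in\cV$ for all $\psi\in C_c^\infty(0,T)$. So we may define the flux by
\begin{equation}\label{eq:flux}
\dual{q}{[\eta]}:=\int_0^T\big(\dual h\eta-a(\theta,\eta)\big)-\dual{\partial_t(\rho\theta)}{\eta},\qquad\eta\in\cV_c,
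\end{equation}
where the last bracket is the duality between $H^{-1/2}$ and $H^{1/2}$ in time. Mollification in time shows that the right-hand side vanishes when $[\eta]=0$, so it does depend only on $[\eta]$. An admissible $\theta$ is a \textbf{Barber solution} if
\begin{align}
\dual{q}{[\eta]}&=0\quad\text{for all $\eta\in\cV_c$ with $|[\eta]|\leq w$ on $\Sigma$},\tag{B1$'$}\label{B1t}\\
\dual{p(t)}{|[\theta(t)]|}&=0\quad\text{for a.e.\ $t$},\tag{B2$'$}\\
\dual{q}{\varphi[\theta]}&\geq0\quad\text{for all $0\leq\varphi\in C_c^\infty((0,T)\times\R^n)$}.\tag{B3$'$}\label{B3t}
\end{align}
By Lemmas \ref{lem:half} and \ref{lem:lift}, $\varphi w$ is the jump of an element of $\cV_c$ for every such $\varphi$. Thus \eqref{B1t} contains the identity $wq=0$ in the sense of distributions on $\Sigma$.

\subsection{Main results on the evolutionary problem}

\begin{theorem}[\textsc{Existence under the ideal law}]\label{thm:evolIdeal}
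Let $\gamma=0$. The quasistatic problem has a Barber solution. If \eqref{R} holds, every sequence of weak solutions for laws satisfying \eqref{eq:tends} has a subsequence that converges in $L^2(Q)$ to a Barber solution.
\end{theorem}

\begin{theorem}[\textsc{Existence under finite laws}]\label{thm:evolFinite}
Let $\gamma\geq0$. Let $K_\pm$ be a finite law, and suppose that it is a gap law or that \eqref{R} holds. Then there is a weak solution with
\begin{equation}\label{eq:energy}
\norm{\theta}{L^\infty(0,T;H)}^2+\norm{\theta}{L^2(0,T;V)}^2+\int_\Sigma k[\theta]^2\leq C,
\end{equation}
where $C$ does not depend on the law.
\end{theorem}

For uniqueness we consider single-valued laws $K_\pm=K$ such that
\begin{equation}\tag{U}\label{U}
\begin{gathered}
K\colon\R^n\times\R\to[0,\infty)\text{ is Lipschitz},\qquad\partial_sK\text{ is Lipschitz on }\R^n\times(0,\infty),\\
K(x,s)=K(x,0)\text{ for $s\geq0$ and $x\in\Gamma\setminus\Gamma_0$, where $\Gamma_0\subset\Gamma$ is compact}.
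\end{gathered}
\end{equation}
The law may have a corner at the onset of contact, it need not be monotone, and none of its constants has to be small. The second line only concerns the edge of $\Gamma$, where the pressure can be singular. It is void when $\Gamma$ is a closed surface.

\begin{theorem}[\textsc{Regularity and uniqueness}]\label{thm:unique}
Let $n\in\{2,3\}$, $\gamma\geq0$, $\theta_0\in V$ and $h\in L^2(Q)$. Assume \eqref{R}, and let $K$ be bounded and satisfy \eqref{U}. Then there is exactly one weak solution, and
\begin{equation}\label{eq:strong}
\theta\in H^1(0,T';H)\cap L^\infty(0,T';V)\qquad\text{for every }T'<T.
\end{equation}
If $\hat\theta$ is the solution for data $(\hat f,\hat h,\hat\theta_0)$ of the same kind, then
\begin{equation}\label{eq:stab}
\sup_{[0,T']}\norm{e-\hat e}{V^*}^2+\int_0^{T'}\!\big(\norm{\theta-\hat\theta}{H}^2+\norm{u-\hat u}{\bV}^2\big)\leq C\Big(\norm{e_0-\hat e_0}{V^*}^2+\int_0^{T'}\!\big(\norm{f-\hat f}{\bF}^2+\norm{h-\hat h}{V^*}^2\big)\Big),
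\end{equation}
where $C$ depends on the two solutions only through the norms of their data and their norms in \eqref{eq:strong}.
\end{theorem}

We write $D_\tau v:=v(\cdot+\tau)-v$, and use the following standard facts about functions of time with values in a Hilbert space (see \cite[Chapter 1]{LM}). For $0<\beta<1$, the squared $H^\beta$ seminorm is equivalent to $\int\tau^{-1-2\beta}\norm{D_\tau v}{L^2}^2\,\mathrm{d}\tau$. Functions in $H^\beta$ satisfy $\norm{D_\tau v}{L^2}\leq C\tau^\beta$, and this bound in turn implies $v\in H^{\beta'}$ for $\beta'<\beta$. For $0\leq\beta<1/2$, the space $H^\beta$ embeds in $L^{2/(1-2\beta)}$, and characteristic functions of half-lines are multipliers on it.

\subsection{The semi-discretised problem}\label{sec:disc}
Let the assumptions of Theorem \ref{thm:evolFinite} hold. For $N\in\mathbb{N}$ put $\tau:=T/N$, $t_j:=j\tau$ and $f^j:=f(t_j)$, and let $h^j$ be the mean of $h$ over $(t_{j-1},t_j)$. Starting from $\theta^0:=\theta_0$ and $s^0:=0$, we look for $\theta^j\in V$ such that, with $e^j:=E(\theta^j,f^j)$,
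\begin{equation}\label{eq:scheme}
\frac{(e^j-e^{j-1},\eta)}\tau+a(\theta^j,\eta)+\int_\Gamma k^j[\theta^j][\eta]=\dual{h^j}{\eta}\quad\forall\eta\in V,\qquad k^j:=\min\big(K_-(\cdot,s^{j-1}),N\big).
\end{equation}
Since the conductance comes from the previous step, \eqref{eq:E} shows that the left-hand side is a Lipschitz and strongly monotone operator from $V$ to $V^*$ applied to $\theta^j$. Each step therefore has a unique solution.

\begin{lem}\label{lem:disc}
With a constant independent of $N$ and of the law,
\[\max_j\norm{\theta^j}{H}^2+\tau\sum_{j=1}^N\Big(\norm{\theta^j}{V}^2+\int_\Gamma k^j[\theta^j]^2+\tau^{-2}\norm{e^j-e^{j-1}}{H^{-1}(\Omega)}^2\Big)\leq C.\]
\end{lem}
\begin{proof}
Let $W^j:=\frac12b(u^j,u^j)-\dual{f^j}{u^j}$. Taking $v=u^{j-1}$ in the inequality \eqref{eq:VI} for $u^j$ gives
\[(\theta^j,M:\varepsilon(u^j-u^{j-1}))\geq b(u^j,u^j-u^{j-1})-\dual{f^j}{u^j-u^{j-1}}\geq W^j-W^{j-1}+\dual{f^j-f^{j-1}}{u^{j-1}}.\]
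Test \eqref{eq:scheme} with $\tau\theta^j$ and sum. For every $l\leq N$ we obtain
\[\tfrac12(\rho\theta^l,\theta^l)+\gamma W^l+\tau\sum_{j=1}^l\Big(c\norm{\theta^j}{V}^2+\int_\Gamma k^j[\theta^j]^2\Big)\leq C+\gamma\norm{\partial_tf}{L^1(0,T;\bV^*)}\max_j\norm{u^j}{\bV}.\]
As $W^l\geq c\norm{u^l}{\bV}^2-C$, taking the maximum over $l$ bounds the first three terms in the statement. For the fourth, use \eqref{eq:scheme} with $\eta\in H_0^1(\Omega)=H_0^1(\Omega_1)\times H_0^1(\Omega_2)$, for which the interface term vanishes.
\end{proof}

\subsection{Limiting behaviour}
The time derivative is controlled only inside the bodies. This is enough for compactness.

\begin{lem}\label{lem:compact}
Let $\theta^j$ be bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. If $f^j$ converges in $L^2(0,T;\bF)$ and $E(\theta^j,f^j)$ converges in $L^2(0,T;H^{-1}(\Omega))$, then $\theta^j$ converges in $L^2(Q)$, $[\theta^j]$ in $L^2(\Sigma)$ and $s^j$ in $L^1(\Sigma)$.
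\end{lem}
\begin{proof}
Apply \eqref{eq:layerDual}, with a small $\epsilon$, to the pairing in \eqref{eq:E}. This gives
\[\norm{\theta-\hat\theta}{H}^2\leq C\norm{e-\hat e}{H^{-1}(\Omega)}\norm{\theta-\hat\theta}{V}+C\norm{f-\hat f}{\bF}^2.\]
After integration in time, $\theta^j$ is a Cauchy sequence in $L^2(Q)$. By \eqref{eq:trace} and \eqref{eq:sL1}, $[\theta^j]$ and $s^j$ converge to the corresponding quantities of the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:evolFinite}]
Let $\theta_N,e_N,f_N,h_N,k_N,s_N$ be the step functions that take the values $\theta^j,e^j,\dots$ on $(t_{j-1},t_j]$, with $s_N:=0$ for $t\leq0$. Let $\tilde e_N$ be the piecewise affine interpolant of the $e^j$. Then \eqref{eq:weak} holds with $\tilde e_N$, $\theta_N$, $k_N[\theta_N]$ and $h_N$ in place of $e$, $\theta$, $q$ and $h$.

By Lemma \ref{lem:disc}, $\tilde e_N$ is bounded in $L^\infty(0,T;H)\cap H^1(0,T;H^{-1}(\Omega))$, and $\norm{\tilde e_N-e_N}{H^{-1}(\Omega)}\leq C\tau^{1/2}$. By the Arzel\`a--Ascoli theorem, along a subsequence both converge in $H^{-1}(\Omega)$, uniformly in time, to the same limit. Lemma \ref{lem:compact} gives $\theta_N\to\theta$ in $L^2(Q)$, so that limit is $E(\theta,f)$. It also gives $[\theta_N]\to[\theta]$ in $L^2(\Sigma)$ and $s_N\to s$ in $L^1(\Sigma)$, whence $s_N(\cdot-\tau)\to s$ in $L^1(\Sigma)$. By Lemma \ref{lem:closedLaw}, $k_N[\theta_N]\wto k[\theta]$ in $L^1(\Sigma)$ with $k$ as in \eqref{eq:law}. We can now pass to the limit in \eqref{eq:weak}, and \eqref{eq:energy} follows from Lemmas \ref{lem:disc} and \ref{lem:closedLaw}.
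\end{proof}

\subsection{Identification of Barber's conditions}\label{sec:ident}
In this subsection $\gamma=0$. The following estimate uses no information about the law on $\Gamma$.

\begin{lem}[\textsc{Half a derivative in time}]\label{lem:half}
Let $\theta$ be admissible and $\psi\in C_c^\infty(0,T)$. Then
\[\norm{\psi\theta}{\cV}+\norm{\psi w}{H^{1/2}(\R;X)}\leq C_\psi\big(1+\norm{\theta}{L^2(0,T;V)}\big),\]
where $C_\psi$ depends only on $\psi$ and the data.
\end{lem}
\begin{proof}
Testing with $\eta\in H_0^1(\Omega)$ bounds $\rho\psi\theta$ in $H^1(\R;H^{-1}(\Omega))$. Let $\vartheta(\omega)$ be the Fourier transform in time of $\psi\theta$. Applying \eqref{eq:layerDual} to its real and imaginary parts, with $v=\rho\eta$ and a small $\epsilon$, gives
\[\norm{\vartheta(\omega)}{H}^2\leq C\norm{\rho\vartheta(\omega)}{H^{-1}(\Omega)}\norm{\vartheta(\omega)}{V}.\]
Multiply by $|\omega|$, integrate, and use the Cauchy--Schwarz inequality. This bounds $\psi\theta$. The bound on $\psi w$ follows by taking a larger cut-off, because $\norm{D_\tau w}{X}\leq C(\norm{D_\tau\theta}{H}+\norm{D_\tau f}{\bF})$ by \eqref{eq:lip}.
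\end{proof}

Let $\cB_T(\epsilon,\alpha)$ be the set of admissible $\theta$ that satisfy \eqref{B3t} and
\[|\dual q{[\eta]}|\leq\alpha\norm{\eta}{\cV}\qquad\text{for all $\eta\in\cV_c$ with }|[\eta]|\leq(w-\epsilon)^+,\]
and put $I_T(\theta):=\int_0^T\dual{p}{|[\theta]|}$.

\begin{prop}[\textsc{Stability of Barber's conditions}]\label{prop:closedT}
Let $\theta^j\in\cB_T(\epsilon_j,\alpha_j)$ be bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, with $\epsilon_j\to\epsilon$ and $\alpha_j\to0$. Then a subsequence converges, in the senses of Lemma \ref{lem:compact}, to some $\theta\in\cB_T(\epsilon,0)$, and $I_T(\theta^j)\to I_T(\theta)$.
\end{prop}
\begin{proof}
The functions $\rho\theta^j$ are bounded in $L^\infty(0,T;H)\cap H^1(0,T;H^{-1}(\Omega))$, so Lemma \ref{lem:compact} applies to a subsequence. The limit $\theta$ is admissible. By \eqref{eq:lip}, $w^j\to w$ in $L^2(0,T;X)$ and $p^j\to p$ in $L^2(0,T;X^*)$. Since $|[\theta^j]|\wto|[\theta]|$ in $L^2(0,T;X)$, we get $I_T(\theta^j)\to I_T(\theta)$.

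Let $\eta\in\cV_c$ with $|[\eta]|\leq(w-\epsilon)^+$. Replacing $\eta$ by $J\eta$, we may assume that it vanishes in $\Omega_2$. Choose $\psi\in C_c^\infty((0,T);[0,1])$ equal to $1$ near the time support of $\eta$. By Lemma \ref{lem:half}, $\psi\theta^j\wto\psi\theta$ in $\cV$, and $\psi(w^j-\epsilon_j)$ is bounded in $H^{1/2}(\R;X)$. By interpolation,
\[\psi(w^j-\epsilon_j)\to\psi(w-\epsilon)\qquad\text{strongly in }H^{1/4}(\R;X).\]
With the lifting $\mathcal{L}$ of Lemma \ref{lem:lift}, define
\[Z^j:=\big(\mathcal{L}(\psi(w^j-\epsilon_j))\big)^+,\qquad\eta^j:=\max\big(-Z^j,\min(\eta,Z^j)\big).\]
The lattice operations are strongly continuous on $\cV$; for the $H^{1/2}$ seminorm this is generalised dominated convergence applied to the differences $D_\tau$. Hence $\eta^j$ converges strongly in $\cV$ to some $\eta^\infty$, and $[\eta^\infty]=[\eta]$. Each $\eta^j$ vanishes wherever $\eta$ does, and $|[\eta^j]|\leq(w^j-\epsilon_j)^+$. In \eqref{eq:flux} a weakly convergent sequence is therefore paired with a strongly convergent one, and
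\[|\dual{q}{[\eta]}|=\lim_j|\dual{q^j}{[\eta^j]}|\leq\lim_j\alpha_j\norm{\eta^j}{\cV}=0.\]

It remains to check \eqref{B3t}. Mollification in time gives $\dual{\partial_t(\rho\theta)}{\varphi\theta}=-\frac12\int_Q\rho\theta^2\partial_t\varphi$. So $\dual{q}{\varphi[\theta]}$ equals $\frac12\int_Q\rho\theta^2\partial_t\varphi$ plus the time integral of the right-hand side of \eqref{eq:usc}. This expression is upper semicontinuous along sequences that converge strongly in $L^2(Q)$ and weakly in $L^2(0,T;V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:evolIdeal}]
Let $\theta$ be any weak solution for a bounded law. It is admissible and $\partial_t(\rho\theta)\in L^2(0,T;V^*)$. By mollification in time, the flux \eqref{eq:flux} is $\int_\Sigma k[\theta][\eta]$, so \eqref{B3t} holds. Testing with $\theta$ shows that it satisfies \eqref{eq:energy}.

Theorem \ref{thm:evolFinite} provides solutions $\theta^{\epsilon,m}\in\cB_T(\epsilon,0)$ for the gap law \eqref{eq:gapLaw}. By Proposition \ref{prop:closedT} and \eqref{eq:energy}, a subsequence converges as $m\to\infty$ to some $\theta^\epsilon\in\cB_T(\epsilon,0)$ with $[\theta^\epsilon]=0$ a.e.\ on $\{w^\epsilon<\epsilon\}$. The truncation argument in the proof of Theorem \ref{thm:statIdeal}, applied at almost every time, gives $I_T(\theta^\epsilon)=0$. Letting $\epsilon\to0$ in Proposition \ref{prop:closedT} yields $\theta\in\cB_T(0,0)$ with $I_T(\theta)=0$, which is a Barber solution.

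Now assume \eqref{R} and \eqref{eq:tends}. As in the proof of Theorem \ref{thm:statFinite}(ii), $\theta^j\in\cB_T(\epsilon_j,\alpha_j)$ with $\epsilon_j,\alpha_j\to0$. So a subsequence converges to some $\theta\in\cB_T(0,0)$, with $s^j\to s$ and $[\theta^j]\to[\theta]$ a.e.\ on $\Sigma$. Fatou's lemma and \eqref{eq:energy} give $p[\theta]=0$ a.e., and hence $I_T(\theta)=0$.
\end{proof}

\subsection{Regularity in time}\label{sec:time}
For the rest of the proof we work under the assumptions of Theorem \ref{thm:unique}. Since $n\leq3$, we have $V\subset L^6(\Omega)$ and $X\subset L^4(\Gamma)$. We begin with two estimates for the conductance $k=K(\cdot,p-w)$ at a fixed time. The first is of H\"older type in a strong norm, and the second is of Lipschitz type in a weak norm.

\begin{lem}\label{lem:k}
With $\delta$ and $\Lambda$ as in \eqref{eq:dL}, and for all $\phi\in X\cap L^\infty(\Gamma)$,
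\begin{align}
\norm{k-\hat k}{L^2(\Gamma)}^2&\leq C\delta\Lambda,\label{eq:kL2}\\
\Big|\int_\Gamma(k-\hat k)\phi\Big|&\leq C\delta\Lambda\big(\norm{\phi}{X}+\norm{\phi}{\infty}\big).\label{eq:kWeak}
\end{align}
\end{lem}
\begin{proof}
Take an interior cut-off $\zeta$ equal to $1$ on $\Gamma_0$. As $pw=0$, we have $k=K(x,\zeta p)+K(x,-w)-K(x,0)$. Hence
\[k-\hat k=m_1\zeta(p-\hat p)+m_2(w-\hat w),\qquad m_1:=\int_0^1\partial_sK\big(x,r\zeta p+(1-r)\zeta\hat p\big)\,\mathrm{d}r,\]
where $m_1$ and $m_2$ are bounded and $\partial_sK$ is the right derivative at $s=0$. So \eqref{eq:kL2} follows from \eqref{eq:pL2} and \eqref{eq:lip}. Moreover $m_1$ is a Lipschitz function of $(x,\zeta p,\zeta\hat p)$, so $\norm{m_1}{X}\leq C\Lambda$ by \eqref{eq:algebra} and \eqref{eq:pX}. Writing $\int_\Gamma m_1\zeta(p-\hat p)\phi=\dual{p-\hat p}{\zeta m_1\phi}$ and using \eqref{eq:lip} and \eqref{eq:algebra}, we obtain \eqref{eq:kWeak}.
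\end{proof}

Below, $H^\beta_\loc(Z)$ means $H^\beta(0,T';Z)$ for every $T'<T$, and likewise for $L^r_\loc(Z)$. The next lemma shows that the nonlinear equation gains as much regularity in time as the heat equation with Neumann data.

\begin{lem}\label{lem:gain}
Let $\theta$ be a weak solution and $3/4\leq\beta\leq1$. If $q\in H_\loc^{\beta-3/4}(L^2(\Gamma))$, then
\[\theta,e\in H_\loc^\beta(H),\qquad\theta\in H_\loc^{\beta-1/2}(V),\qquad[\theta]\in H_\loc^{\beta-1/4}(L^2(\Gamma)).\]
If $\beta=1$, then also $\theta\in L^\infty_\loc(V)$.
\end{lem}
\begin{proof}
Let $A$ be the positive self-adjoint operator in $H$ defined by $a$. For $-1<t<0$ set
\[\theta(t):=\exp(tA)\theta_0,\qquad f(t):=f(0),\qquad e:=E(\theta,f),\qquad q:=0,\qquad h:=\partial_te+A\theta.\]
Since $\theta_0\in V$ and $E$ is Lipschitz, $h\in L^2(-1,T;H)$. The function $e$ has no jump at $t=0$, so the equation holds on $(-1,T)$. The extended flux keeps its regularity, because $\beta-3/4<1/2$.

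Fix $\psi\in C_c^\infty(-1,T)$. Let $\vartheta,\mathsf{e},\mathsf{q},\mathsf{h}$ be the Fourier transforms of $\psi\theta$, $\psi e$, $\psi q$ and $\psi h+\psi'e$. With sesquilinear forms, for a.e.\ $\omega$,
\begin{equation}\label{eq:fourier}
i\omega(\mathsf e,\vartheta)+a(\vartheta,\vartheta)=(\mathsf h,\vartheta)-\int_\Gamma\mathsf q\,\overline{[\vartheta]}.
\end{equation}
Put $\lambda:=1+|\omega|$ and
\[Y^2:=\norm{\mathsf e}{H}^2+\norm{\vartheta}{H}^2,\qquad S^2:=\lambda Y^2+\norm{\vartheta}{V}^2,\qquad G^2:=\lambda^{-1}\norm{\mathsf h}{H}^2+\lambda^{-1/2}\norm{\mathsf q}{L^2(\Gamma)}^2.\]
By hypothesis, $\int\lambda^{2\beta-1}G^2\,\mathrm{d}\omega<\infty$. By \eqref{eq:trace}, $\lambda^{1/4}\norm{[\vartheta]}{L^2(\Gamma)}\leq CS$, so the right-hand side of \eqref{eq:fourier} is at most $CGS$ in modulus. The real part of \eqref{eq:fourier} gives $S^2\leq C\lambda Y^2+CGS$, that is,
\begin{equation}\label{eq:S}
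S\leq C(\lambda^{1/2}Y+G).
\end{equation}
As $a(\vartheta,\vartheta)$ is real, the imaginary part gives $|\omega|\,|\mathrm{Re}(\mathsf e,\vartheta)|\leq CGS$. Therefore, for every $\epsilon>0$,
\begin{equation}\label{eq:Re}
|\mathrm{Re}(\mathsf e,\vartheta)|\leq\epsilon Y^2+C_\epsilon\lambda^{-1}G^2\qquad\text{for }|\omega|\geq1.
\end{equation}

Since $E$ is nonlinear, $\mathrm{Re}(\mathsf e,\vartheta)$ has no sign at a single frequency. It does control $Y^2$ on average against the weights $W_\tau(\omega):=|e^{i\omega\tau}-1|^2$. To see this, write $D_\tau(\psi e)=\psi(\cdot+\tau)D_\tau e+(D_\tau\psi)e$, and similarly for $\theta$. Since $\norm{D_\tau f}{L^2(\bF)}\leq C\tau$, it follows from \eqref{eq:E} that, for $\tau$ below some $\tau_0>0$,
\[\int_\R\big(\norm{D_\tau(\psi e)}{H}^2+\norm{D_\tau(\psi\theta)}{H}^2\big)\leq C\int_\R\big(D_\tau(\psi e),D_\tau(\psi\theta)\big)+C\tau^2.\]
By Plancherel's theorem this reads $\int W_\tau Y^2\leq C\int W_\tau\mathrm{Re}(\mathsf e,\vartheta)+C\tau^2$. The frequencies $|\omega|\leq1$ contribute at most $C\tau^2$. For the others we insert \eqref{eq:Re} with a small $\epsilon$, and obtain
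\[\int W_\tau Y^2\leq C\int W_\tau\lambda^{-1}G^2+C\tau^2.\]
If $\beta<1$, integrate against $\tau^{-1-2\beta}\,\mathrm{d}\tau$ over $(0,\tau_0)$; this turns $W_\tau$ into a weight comparable to $|\omega|^{2\beta}$ for $|\omega|\geq1$. If $\beta=1$, divide by $\tau^2$ and use Fatou's lemma as $\tau\to0$. In both cases $\int\lambda^{2\beta}Y^2<\infty$. By \eqref{eq:S}, $\int\lambda^{2\beta-1}S^2<\infty$, which contains the three memberships.

Finally let $\beta=1$, so that $\ell:=\psi(h-\partial_te)\in L^2(\R;H)$. Let $\theta_\epsilon,q_\epsilon,\ell_\epsilon$ be mollifications in time of $\psi\theta,\psi q,\ell$. Then $a(\theta_\epsilon,\eta)=(\ell_\epsilon,\eta)-\int_\Gamma q_\epsilon[\eta]$. Taking $\eta=\partial_t\theta_\epsilon$ and integrating over $(-\infty,t)$ gives
\[\tfrac12a(\theta_\epsilon(t),\theta_\epsilon(t))\leq\norm{\ell}{L^2(\R;H)}\norm{\psi\theta}{H^1(\R;H)}+C\norm{\chi_{(-\infty,t)}q_\epsilon}{H^{1/4}(\R;L^2(\Gamma))}\norm{[\psi\theta]}{H^{3/4}(\R;L^2(\Gamma))}.\]
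The right-hand side is bounded uniformly in $t$ and $\epsilon$.
\end{proof}

\begin{prop}[\textsc{Weak solutions are strong}]\label{prop:strong}
Every weak solution satisfies \eqref{eq:strong}.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:gain} three times. Norms are taken over $(0,T')$ with $T'<T$ arbitrary, $\tau$ is small, and $\norm{\cdot}{r}$ is the norm of $L^r((0,T')\times\Gamma)$. Whenever the conclusion of the lemma holds for some $\beta$, \eqref{eq:kL2} and the Cauchy--Schwarz inequality give $\norm{D_\tau k}{2}^2\leq C\tau^\beta$. As $k$ is bounded and $D_\tau q=k(\cdot+\tau)D_\tau[\theta]+(D_\tau k)[\theta]$, it follows that
\begin{equation}\label{eq:boot}
\norm{D_\tau k}{r}\leq C\tau^{\beta/r}\quad(r\geq2),\qquad\norm{D_\tau q}{2}\leq C\tau^{\beta-1/4}+\norm{(D_\tau k)[\theta]}{2}.
\end{equation}

\emph{Step 1: $\beta=3/4$.} The lemma applies because $q\in L^2(\Sigma)$. It gives $\theta\in H_\loc^{1/4}(V)\subset L^4_\loc(V)$, and so
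\[\norm{(D_\tau k)[\theta]}{2}\leq\norm{D_\tau k}{4}\norm{[\theta]}{4}\leq C\tau^{3/16}.\]
Since $3/16>3/20$, we conclude that $q\in H_\loc^{3/20}(L^2(\Gamma))$.

\emph{Step 2: $\beta=9/10$.} Now the lemma gives $\theta\in H_\loc^{2/5}(V)\subset L_\loc^{10}(V)$. Denote by a bar the mean over $(t,t+\tau)$. By \eqref{eq:weak},
\[a(\bar\theta,\eta)=(\bar h-\tau^{-1}D_\tau e,\eta)-\int_\Gamma\bar q[\eta]\qquad\forall\eta\in V.\]
The function $P:=\norm{\bar h-\tau^{-1}D_\tau e}{H}+\norm{\bar q}{L^4(\Gamma)}$ satisfies $\norm{P}{L^2(0,T')}\leq C\tau^{-1/10}$. By Lemma \ref{lem:agmon},
\[\norm{[\bar\theta]}{6}^6\leq C\int_0^{T'}\norm{\bar\theta}{L^\infty(\Omega)}^2\norm{\bar\theta}{V}^4\leq C\int_0^{T'}P\,\norm{\bar\theta}{V}^5\leq C\tau^{-1/10}.\]
Also $\norm{[\theta-\bar\theta]}{2}\leq C\tau^{13/20}$. With \eqref{eq:boot} we find
\[\norm{(D_\tau k)[\theta]}{2}\leq C\norm{[\theta-\bar\theta]}{2}+\norm{D_\tau k}{3}\norm{[\bar\theta]}{6}\leq C\tau^{3/10-1/60}=C\tau^{17/60}.\]
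Since $17/60>1/4$, we conclude that $q\in H_\loc^{1/4}(L^2(\Gamma))$.

\emph{Step 3: $\beta=1$.} The lemma now gives \eqref{eq:strong}.
\end{proof}

\subsection{Uniqueness}\label{sec:uniq}
\begin{proof}[Proof of Theorem \ref{thm:unique}]
In view of Theorem \ref{thm:evolFinite} and Proposition \ref{prop:strong}, it remains to prove \eqref{eq:stab} for any two weak solutions. We work on $[0,T']$. There $\theta$ and $\hat\theta$ are continuous in $H$ and bounded in $V$, and $e,\hat e\in H^1(0,T';H)$. So the conductances $k(t)$ and $\hat k(t)$ are defined for every $t$, and Lemma \ref{lem:k} holds with $\Lambda\leq C$. Let $\delta(t)$ be as in \eqref{eq:dL}, and put
\[d:=e-\hat e,\qquad\mu:=\norm{\partial_t\theta}{H}+\norm{\partial_tf}{\bF}\in L^2(0,T'),\qquad\norm{\eta}{*}:=\norm{\eta}{V}+\norm{\eta}{L^\infty(\Omega)}.\]

\emph{Step 1: a moving dual norm.} Let $a_t(z,\eta):=a(z,\eta)+\int_\Gamma k(t)[z][\eta]$, and define $z(t)\in V$ and $y(t)$ by
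\[a_t(z(t),\eta)=(d(t),\eta)\quad\forall\eta\in V,\qquad y(t):=(d(t),z(t)).\]
Then $y$ is comparable to $\norm{z}{V}^2$ and to $\norm{d}{V^*}^2$. By \eqref{eq:kL2}, $k$ is continuous in $L^2(\Gamma)$, and hence $z$ is continuous in $V$. Lemma \ref{lem:agmon}, applied to $z$ and to the equation for $\hat\theta$, gives
\begin{equation}\label{eq:star}
\norm{z}{*}^2\leq C\norm{z}{V}\norm{d}{H}\leq C\delta\,y^{1/2},\qquad\norm{\hat\theta}{*}^4\leq C\big(1+\norm{\hat h-\partial_t\hat e}{H}^2\big)\in L^1(0,T').
\end{equation}

\emph{Step 2: the derivative of $y$.} By the symmetry of $a_t$ and $a_r$, for $r<t$,
\[y(t)-y(r)=\big(d(t)-d(r),z(t)+z(r)\big)-\int_\Gamma\big(k(t)-k(r)\big)[z(t)][z(r)].\]
Apply \eqref{eq:kWeak} to the data $(\theta,f)$ at the times $t$ and $r$. Together with \eqref{eq:algebra}, it bounds the last integral by $C\norm{z(t)}{*}\norm{z(r)}{*}\int_r^t\mu$. So $y$ is absolutely continuous, and by \eqref{eq:star} and the continuity of $\delta$, $y$ and $z$,
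\begin{equation}\label{eq:yprime}
y'\leq2(\partial_td,z)+C\mu\,\delta\,y^{1/2}\qquad\text{a.e.}
\end{equation}

\emph{Step 3: the difference of the equations.} Subtract the two heat equations and test with $z$. By the definition of $z$ we have $a_t(\theta-\hat\theta,z)=(d,\theta-\hat\theta)$, so neither the gradient nor the trace of $\theta-\hat\theta$ remains:
\[(\partial_td,z)+(d,\theta-\hat\theta)=\dual{h-\hat h}{z}-\int_\Gamma(k-\hat k)[\hat\theta][z].\]
By \eqref{eq:kWeak}, \eqref{eq:algebra} and \eqref{eq:star}, the last integral is at most $C\delta\norm{\hat\theta}{*}\norm{z}{*}\leq C\delta^{3/2}\norm{\hat\theta}{*}\,y^{1/4}$ in modulus. By \eqref{eq:E}, $(d,\theta-\hat\theta)\geq\frac{\rho_0}2\delta^2-C\norm{f-\hat f}{\bF}^2$. Inserting these into \eqref{eq:yprime} and using Young's inequality, we arrive at
\[y'+\frac{\rho_0}2\delta^2\leq C\big(1+\mu^2+\norm{\hat\theta}{*}^4\big)y+C\big(\norm{f-\hat f}{\bF}^2+\norm{h-\hat h}{V^*}^2\big).\]
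The coefficient of $y$ is integrable. Gronwall's lemma and \eqref{eq:lip} give \eqref{eq:stab}.
\end{proof}

In particular, under the assumptions of Theorem \ref{thm:unique} the whole sequence produced by the scheme \eqref{eq:scheme} converges in $L^2(Q)$.

\subsection{Remarks on the scope of the results}\label{sec:remarks}
\begin{remark}[Unbounded laws]
Let $\gamma=0$, and let $h$ and $\theta_0$ be bounded. Then the boundedness of $K$ can be dropped from Theorem \ref{thm:unique}, with uniqueness understood among bounded weak solutions. This covers a conductance proportional to the pressure on a closed interface.

Indeed, testing \eqref{eq:scheme} with $(\pm\theta^j-L_j)^+$, where $L_j:=\norm{\theta_0}{\infty}+t_j\norm{h}{\infty}/\rho_0$, shows that the constructed solution is bounded. For any bounded solution, \eqref{eq:pX} gives $\norm{k}{L^4(\Gamma)}\leq C(1+\norm{\theta}{V})$. So $q\in L^2(\Sigma)$, Lemma \ref{lem:gain} applies with $\beta=3/4$, and then $\norm{k}{4}<\infty$. In place of \eqref{eq:boot} we have
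\[\norm{D_\tau q}{2}\leq C\norm{D_\tau k}{2}+C\norm{D_\tau[\theta]}{2}^{1/2}\leq C\tau^{(\beta-1/4)/2},\]
which allows $\beta=9/10$ and then $\beta=1$. The proof in \S\ref{sec:uniq} needs only a bound on $k$ in $L^2(\Gamma)$, uniform in time, and is unchanged.
\end{remark}

\begin{remark}[Uniqueness fails for the ideal law]
Let $D:=(0,1)^{n-1}$, $\Omega_1:=D\times(-1,0)$, $\Omega_2:=D\times(0,1)$ and $\Gamma:=D\times\{0\}$, with $\Gamma_1$ the bottom face and $\Gamma_2$ the top face. Let $\mathbb{C}$ and $\kappa$ be the identity, and take
\[\rho=1,\quad\gamma=0,\quad M=\chi_{\Omega_1}\,\nu\otimes\nu,\quad f=0,\quad g=0,\quad h=\chi_{\Omega_2},\quad\theta_0=\tfrac12(1-x_n^2)\chi_{\Omega_2}.\]
If $\theta\geq0$ depends only on $x_n$, the solution of \eqref{eq:sig} has $\sigma=-p\,\nu\otimes\nu$, $w=0$ and $p=\frac12\int_{-1}^0\theta\,\mathrm{d}x_n$. Hence $\theta(t)\equiv\theta_0$ is a Barber solution, with $p=0$ and $q=0$. The solution of the heat equation in the whole cylinder $D\times(-1,1)$ with the same data is a second one, with $w=0$, $[\theta]=0$ and $p>0$. So Theorem \ref{thm:unique} cannot be extended to \eqref{eq:ideal}.
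\end{remark}

Two questions remain open. First, we have not proved Theorem \ref{thm:evolIdeal} for $\gamma>0$. The localised energy identity behind \eqref{B3t} then contains a flux of mechanical work, for which we have no compactness. Second, we do not know whether Theorem \ref{thm:unique} holds when the conductance depends on the pressure right up to an edge of $\Gamma$, since our bound \eqref{eq:pX} degenerates there.

\appendix
\section{Three linear estimates}\label{sec:app}
For $r>0$ let $\zeta_r:=(1-\operatorname{dist}(\cdot,\partial\Omega)/r)^+$ on $\Omega$. Note that $\partial\Omega$ contains $\Gamma$.

\begin{lem}\label{lem:layer}
For all $\eta\in V$ and $r>0$,
\begin{equation}\label{eq:layer}
\norm{\zeta_r\eta}{H}^2\leq Cr\norm{\eta}{H}\norm{\eta}{V},\qquad\norm{\zeta_r\eta}{V}^2\leq C\norm{\eta}{V}^2+Cr^{-1}\norm{\eta}{H}\norm{\eta}{V}.
\end{equation}
Consequently, for all $v\in H$ and $0<\epsilon<1$,
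\begin{equation}\label{eq:layerDual}
|(v,\eta)|\leq\epsilon\norm{v}{H}\norm{\eta}{H}+C\epsilon^{-1}\norm{v}{H^{-1}(\Omega)}\norm{\eta}{V}.
\end{equation}
\end{lem}
\begin{proof}
In a chart where $\partial\Omega_i$ is a Lipschitz graph, the supremum of $\eta^2$ on a vertical segment of fixed length is at most $C\int(\eta^2+|\eta||\nabla\eta|)$ over that segment. Hence the integral of $\eta^2$ over $\{\operatorname{dist}(\cdot,\partial\Omega)<r\}$ is at most $Cr\norm{\eta}{H}\norm{\eta}{V}$ for small $r$. For the other $r$ this is trivial. Since $|\nabla\zeta_r|\leq1/r$, \eqref{eq:layer} follows.

For \eqref{eq:layerDual}, let $\eta\neq0$ and take $r:=\epsilon^2\norm{\eta}{H}/(C\norm{\eta}{V})$. Then $\norm{\zeta_r\eta}{H}\leq\epsilon\norm{\eta}{H}$, while $(1-\zeta_r)\eta$ belongs to $H_0^1(\Omega)$ and has norm at most $C\epsilon^{-1}\norm{\eta}{V}$.
\end{proof}

\begin{lem}\label{lem:lift}
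There is a bounded linear map $\mathcal{L}\colon H^{1/4}(\R;X)\to\cV$ such that $[\mathcal{L}\phi]=\phi$ and $\mathcal{L}\phi=0$ in $\Omega_2$.
\end{lem}
\begin{proof}
Let $\mathcal{L}_0\colon X\to V$ be the lifting of least norm followed by $J$. With $\mathcal{F}$ the Fourier transform in time and $\lambda=1+|\omega|$, define $\mathcal{F}(\mathcal{L}\phi)(\omega):=\zeta_r\,\mathcal{L}_0\mathcal{F}\phi(\omega)$, where $r:=\lambda^{-1/2}$. This is even in $\omega$ as an operator, so it preserves real functions, and it does not change the jump. By \eqref{eq:layer},
\[\lambda\norm{\mathcal{F}(\mathcal{L}\phi)}{H}^2+\norm{\mathcal{F}(\mathcal{L}\phi)}{V}^2\leq C\lambda^{1/2}\norm{\mathcal{F}\phi}{X}^2.\qedhere\]
\end{proof}

\begin{lem}\label{lem:agmon}
Let $n\leq3$, $0\leq k\in L^2(\Gamma)$, $v\in H$ and $\phi\in L^4(\Gamma)$. Suppose that $z\in V$ satisfies
\[a(z,\eta)+\int_\Gamma k[z][\eta]=(v,\eta)+\int_\Gamma\phi[\eta]\qquad\forall\eta\in V.\]
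Then $\norm{z}{L^\infty(\Omega)}^2\leq C\norm{z}{V}\big(\norm{v}{H}+\norm{\phi}{L^4(\Gamma)}\big)$, with $C$ independent of $k$.
\end{lem}
\begin{proof}
Let $P:=\norm{v}{H}+\norm{\phi}{L^4(\Gamma)}$ and, for $L>0$,
\[m(L):=|\{z>L\}|^{1/6}+\sum_{i=1,2}\mathcal{H}^{n-1}(\Gamma\cap\{z_i>L\})^{1/4}.\]
The embeddings into $L^6(\Omega)$ and $L^4(\Gamma)$ give $m(L)\leq C\norm{z}{V}/L$. Test with $(z-L)^+$. The term containing $k$ is non-negative, because $[z]$ and $[(z-L)^+]$ have the same sign. H\"older's inequality therefore gives $\norm{(z-L)^+}{V}\leq CPm(L)^2$, and so
\[(L'-L)\,m(L')\leq C_1P\,m(L)^2\qquad\text{for }L'>L.\]
Put $L_j:=L+4C_1Pm(L)(1-2^{-j})$. By induction, $m(L_j)\leq2^{-j}m(L)$. Hence
\[z\leq L+4C_1Pm(L)\leq L+CP\norm{z}{V}/L.\]
Minimise over $L$, and argue in the same way for $-z$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARR} A. Alphonse, C. N. Rautenberg and J. F. Rodrigues. Analysis of a quasi-variational contact problem arising in thermoelasticity. arXiv:2008.00890, 2020.
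\bibitem{AL} H. W. Alt and S. Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.
\bibitem{AP} K. A. Ames and L. E. Payne. Uniqueness and continuous dependence of solutions to a multidimensional thermoelastic contact problem. \emph{J. Elasticity}, 34:139--148, 1994.
\bibitem{AKBC} L.-E. Andersson, A. Klarbring, J. R. Barber and M. Ciavarella. On the existence and uniqueness of steady state solutions in thermoelastic contact with frictional heating. \emph{Proc. R. Soc. A}, 461:1261--1282, 2005.
\bibitem{ASSW} K. T. Andrews, P. Shi, M. Shillor and S. Wright. Thermoelastic contact with Barber's heat exchange condition. \emph{Appl. Math. Optim.}, 28:11--48, 1993.
\bibitem{B73} J. R. Barber. Indentation of the semi-infinite elastic solid by a hot sphere. \emph{Int. J. Mech. Sci.}, 15:813--819, 1973.
\bibitem{B78} J. R. Barber. Contact problems involving a cooled punch. \emph{J. Elasticity}, 8:409--423, 1978.
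\bibitem{BDC} J. R. Barber, J. Dundurs and M. Comninou. Stability considerations in thermoelastic contact. \emph{J. Appl. Mech.}, 47:871--874, 1980.
\bibitem{Bien} M. Bie\'n. Existence of global weak solutions for coupled thermoelasticity with Barber's heat exchange condition. \emph{J. Appl. Anal.}, 9:163--185, 2003.
\bibitem{Brezis} H. Br\'ezis. Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations. In \emph{Contributions to Nonlinear Functional Analysis}, pages 101--156. Academic Press, 1971.
\bibitem{CD} M. Comninou and J. Dundurs. On the Barber boundary conditions for thermoelastic contact. \emph{J. Appl. Mech.}, 46:849--853, 1979.
\bibitem{Costabel} M. Costabel. Boundary integral operators for the heat equation. \emph{Integral Equations Operator Theory}, 13:498--552, 1990.
\bibitem{Dam} A. Damlamian. Some results on the multi-phase Stefan problem. \emph{Comm. Partial Differential Equations}, 2:1017--1044, 1977.
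\bibitem{Duvaut} G. Duvaut. Free boundary problem connected with thermoelasticity and unilateral contact. In \emph{Free Boundary Problems, Vol. II (Pavia, 1979)}. Ist. Naz. Alta Mat., Rome, 1980.
\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{FR} N. J. Fink-Humes and C. N. Rautenberg. Analysis of a two membrane thermoelastic problem. arXiv:2611.05819, 2026.
\bibitem{Glick} I. L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. Amer. Math. Soc.}, 3:170--174, 1952.
\bibitem{Kaplan} S. Kaplan. Abstract boundary value problems for linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 20:395--419, 1966.
\bibitem{Kind} D. Kinderlehrer. Remarks about Signorini's problem in linear elasticity. \emph{Ann. Scuola Norm. Sup. Pisa (4)}, 8:605--645, 1981.
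\bibitem{LM} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol. I}. Springer, 1972.
\bibitem{RR} R. Rossi and T. Roub\'{\i}\v{c}ek. Thermodynamics and analysis of rate-independent adhesive contact at small strains. arXiv:1004.3764, 2010.
\bibitem{SS} P. Shi and M. Shillor. Existence of a solution to the $n$ dimensional problem of thermoelastic contact. \emph{Comm. Partial Differential Equations}, 17:1597--1618, 1992.
\bibitem{Stamp} G. Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier}, 15:189--258, 1965.
\bibitem{Xu} X. Xu. The $N$-dimensional quasistatic problem of thermoelastic contact with Barber's heat exchange conditions. \emph{Adv. Math. Sci. Appl.}, 6:559--587, 1996.
\end{thebibliography}
\end{document}
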